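\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\I}{\infty}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\curl}{\operatorname{curl}}

\title{Spatial decay and far-field asymptotic expansions for Navier-Stokes flows in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-similar solutions to the 3D Navier-Stokes equations in the half-space, with the no-slip condition, exist for data of any size. The known constructions give no pointwise rate of decay in space. We prove that all of these solutions satisfy the pointwise velocity bound found by Jia and \v Sver\'ak in the whole space. For every non-zero smooth datum vanishing on the wall, the decay rate of the nonlinear part is exactly $|x|^{-3}$. These facts follow from an expansion which holds up to the wall and requires no scaling symmetry. It writes the far field as a Picard iterate plus one dipole created by the wall, and at this order only the strength of the dipole can depend on the solution.
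\end{abstract}

\section{Introduction}

A viscous incompressible fluid which fills the half-space $\Om=\{x=(x',x_3)\in\R^3: x_3>0\}$ and adheres to the wall $\pd\Om$ obeys the Navier-Stokes equations,
\begin{equation}\label{eq.NS}
\pd_t u-\Delta u+u\cdot\nb u+\nb p=0;\qquad \nb\cdot u=0;\qquad u|_{\pd\Om}=0,
\end{equation}
with an initial velocity $u_0$. The problem is unchanged by the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. Solutions fixed by every such scaling are called self-similar. They have the form $u=t^{-1/2}U(x/\sqrt t)$, and their data are homogeneous of degree $-1$. In $\R^3$, Jia and \v Sver\'ak \cite{JS} constructed them for large data by proving \textit{a priori} decay estimates. When $u_0$ is smooth away from the origin, their bound for the velocity reads
\begin{equation}\label{ineq.JS}
|U(x)-e^{\Delta}u_0(x)|\lesssim (1+|x|)^{-3}.
\end{equation}
Estimates of this kind now cover rougher data, discretely self-similar flows and other dimensions \cite{BP1,LMZ,LMZ2,Tsai}, and large self-similar solutions have become the main source of examples in the study of non-uniqueness \cite{HWY,JS2}.

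In the half-space, large self-similar solutions were constructed by Korobkov and Tsai \cite{KT} for $C^1$ data vanishing on the wall, and by Bradshaw and Tsai \cite{BT} for data in $L^{3,\I}$. Both constructions are energy methods. They place the nonlinear part of $U$ in $H^1$ and give no pointwise rate. As far as we know, no counterpart of \eqref{ineq.JS} has been proved since, and the following question is open:
\begin{quote}
How fast do large self-similar solutions decay in the presence of a wall, and how much of their far field is determined by the data?
\end{quote}

Two existing theories give partial information. Pointwise bounds for mild solutions in $\Om$ are available when the data are small or the time interval is short \cite{CM,KLLT}, but neither condition can be arranged for a large scaling invariant flow. The local smoothing theorem of Albritton, Barker and Prange \cite{ABP} does apply to large local energy solutions. After rescaling, it leads to decay of $U$ at rates slower than $|x|^{-1}$, and it does not see the faster decay of the nonlinear part. The wall also changes what one should expect. In $\R^3$, the core $|x|\lesssim\sqrt t$ acts on distant fluid through a kernel of order $|x|^{-4}$. In $\Om$, the core can pass momentum to the wall, and the kernel is only of order $|x|^{-3}$. This is the order of \eqref{ineq.JS} itself, so nothing may be lost in the estimates.

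In this paper we answer the question. Let $\PP$ be the Helmholtz projection in $\Om$, and let $A=-\PP\Delta$ be the Stokes operator. The subscript $\sigma$ marks spaces of divergence free fields tangent to the wall. Fix $3<q\le\I$ and put $\de=1-3/q$. We consider data $u_0\in L^{3,\I}_\sigma$ such that
\begin{equation}\label{ineq.data}
\|u_0\|_{L^q(\Om\cap\{R<|x|<2R\})}\le MR^{-\de}\qquad\text{for all }R>0.
\end{equation}
The constant $M$ is arbitrary. For $q=\I$ the condition means $|u_0(x)|\lesssim |x|^{-1}$. It holds for all self-similar or discretely self-similar data in $L^q_\loc(\overline\Om\setminus\{0\})$. With the convention $\nb\cdot(f\otimes g)=f\cdot\nb g$ for divergence free $f$, set
\[
B(f,g)=\int_0^te^{-(t-s)A}\PP\nb\cdot(f\otimes g)\,ds,\qquad P_0=e^{-tA}u_0,\qquad P_k=P_0-B(P_{k-1},P_{k-1}).
\]
The Picard iterates $P_k$ are determined by $u_0$. Our class of solutions is modeled on that of Barker, Seregin and \v Sver\'ak \cite{BSS}.

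\begin{definition}[Weak $L^{3,\I}$-solutions in $\Om$]\label{def.weak}
Let $u_0\in L^{3,\I}_\sigma$. We call $u$ a weak $L^{3,\I}$-solution with constant $K$ if
\begin{itemize}
\item $v:=u-P_0$ is weakly continuous from $[0,\I)$ to $L^2_\sigma$, lies in $L^2(0,T;H^1_0)$ for all $T$, and
\begin{equation}\label{ineq.energy}
\|v(t)\|_{L^2}^2+\int_0^t\|\nb v\|_{L^2}^2\,ds\le K^2t^{\frac12}\qquad\text{for all }t>0,
\end{equation}
\item $u$ and a pressure $p$ solve \eqref{eq.NS} in the sense of distributions,
\item for all non-negative $\phi\in C_c^\I(\overline\Om\times(0,\I))$,\footnote{The first two conditions imply that $p\in L^{3/2}_\loc(\overline\Om\times(0,\I))$, so the last one makes sense. See Step 1 in the proof of Lemma \ref{lemma.smoothing}.}
\[
2\iint|\nb u|^2\phi\le\iint |u|^2(\pd_t\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nb\phi.
\]
\end{itemize}
\end{definition}

Two explicit objects describe the influence of the wall. They are the horizontal dipoles and a boundary layer profile,
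\[
D_\beta(x)=\nb\pd_\beta\frac1{\pi|x|}\quad(\beta=1,2),\qquad
\Psi(z)=\Big(1+\frac{z^2}2\Big)\operatorname{erfc}\Big(\frac z2\Big)-\frac z{\sqrt\pi}e^{-z^2/4}.
\]
Note that $D_\beta$ is homogeneous of degree $-3$, that $\Psi(0)=1$, and that $\Psi$ has Gaussian decay. We write $\langle x\rangle=1+|x|$. Pointwise statements are understood almost everywhere.

\begin{theorem}[Decay of self-similar solutions]\label{thrm.main}
Let $u_0\in L^{3,\I}_\sigma$ be homogeneous of degree $-1$ and satisfy \eqref{ineq.data}, and put $U_0=e^{-A}u_0$. Let $u=t^{-1/2}U(x/\sqrt t)$ be any solution of \eqref{eq.NS} with $U-U_0\in L^2_\sigma\cap H^1_0$.
\begin{enumerate}
\item[(a)] For all $x\in\Om$,
\[
|U(x)|\lesssim_{M,q}\langle x\rangle^{-\de},\qquad |U(x)-U_0(x)|\lesssim_{M,q}\langle x\rangle^{-2\de}.
\]
\item[(b)] If $u_0$ is locally Lipschitz in $\overline\Om\setminus\{0\}$ and vanishes on the wall, then
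\[
|U(x)-U_0(x)|\lesssim_{u_0}\langle x\rangle^{-3}\log(1+\langle x\rangle).
\]
If also $u_0\in C^{1,\gamma}_\loc(\overline\Om\setminus\{0\})$ for some $\gamma>0$, then $|U(x)-U_0(x)|\lesssim_{u_0}\langle x\rangle^{-3}$.
\item[(c)] If $u_0\in C^1(\overline\Om\setminus\{0\})$ vanishes on the wall and $u_0\not\equiv0$, then
\[
\limsup_{|x|\to\I}|x|^3|U(x)-U_0(x)|>0.
\]
\item[(d)] If $q=\I$, there is a vector $b\in\R^2$ so that, for $|x|\ge1$,
\[
U(x)=P_2(x,1)+(1-\Psi(x_3))\big(b_1D_1(x)+b_2D_2(x)\big)+\mathcal O(|x|^{-4}).
\]
\end{enumerate}
\end{theorem}

The self-similar solutions of \cite{KT}, and those of \cite{BT} whose data satisfy \eqref{ineq.data}, are all covered. Part (b) is the half-space version of \eqref{ineq.JS}, and part (c) shows that the exponent $3$ cannot be raised for any non-zero datum in that class. By part (d), two real numbers carry everything that distinguishes one solution from another above the order $|x|^{-4}$.

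We derive Theorem \ref{thrm.main} from a statement in which scaling invariance plays no role. Let
\[
\rho=\rho(x,t)=1+\frac{|x|}{\sqrt t},\qquad g_t(z)=\frac{e^{-z^2/4t}}{\sqrt{4\pi t}}.
\]
For a tensor field $F$ and $z\ge0$, define
\begin{equation}\label{eq.Lambda}
\Lambda_\beta[F](z,t)=\int_0^t\int_\Om\big(g_{t-s}(y_3)-g_{t-s}(z+y_3)\big)F_{3\beta}(y,s)\,dy\,ds,\qquad\beta=1,2.
\end{equation}

\begin{theorem}[Far-field asymptotic expansion]\label{thrm.main2}
Let $u_0\in L^{3,\I}_\sigma$ satisfy \eqref{ineq.data}, and let $u$ be a weak $L^{3,\I}$-solution with constant $K$. There is $R_0=R_0(M,q,K)$ so that, for all $k\ge0$ and $|x|\ge R_0\sqrt t$,
\begin{equation}\label{ineq.main}
|u-P_k|(x,t)\lesssim t^{-\frac12}\rho^{-a_k},\qquad a_k=\min\{(k+2)\de,3\}.
\end{equation}
If $(k+2)\de>3$, then $m:=a_{k-1}+\de$ lies in $(3,4]$ and, in the same region,
\begin{equation}\label{eq.main}
u(x,t)=P_k(x,t)+\sum_{\beta=1}^2\Lambda_\beta[F_k](x_3,t)\,D_\beta(x)+\mathcal O\big(t^{-\frac12}\rho^{-m}\big),
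\end{equation}
where $F_k=u\otimes u-P_{k-1}\otimes P_{k-1}$ and $|\Lambda_\beta[F_k]|\lesssim t$. The constants depend only on $M$, $q$, $K$ and $k$.
\end{theorem}

The theorem allows $u$ to be singular inside the paraboloid $|x|<R_0\sqrt t$. It applies in particular to discretely self-similar solutions in the class of Definition \ref{def.weak}. Taking $k$ large, we see that two weak $L^{3,\I}$-solutions with the same data satisfy
\[
|u_1-u_2|(x,t)\lesssim t\,|x|^{-3}\qquad\text{for }|x|\ge R_0\sqrt t.
\]
For discretely self-similar flows in $\R^3$ the corresponding bound is $t^{3/2}|x|^{-4}$ \cite{BP1}. When $q=\I$, \eqref{eq.main} shows that the dipole is the only obstruction to that bound in $\Om$. We have no example of two solutions whose dipoles differ, so we do not claim that the separation rate $t$ is attained.

The closest earlier results are the whole-space expansions of Bradshaw and Phelps \cite{BP1,BP}. Before them, Brandolese \cite{Brandolese} found the far field of small self-similar solutions in $\R^3$. The products $u_3u_\beta$ which determine our dipole also appear in the large-time profiles of decaying half-space flows obtained by Fujigaki and Miyakawa \cite{FM}.

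We now deduce the first theorem from the second, using four lemmas from Section 2.

\begin{proof}[Proof of Theorem \ref{thrm.main}]
By Lemma \ref{lemma.SS}, $u$ is a weak $L^{3,\I}$-solution, and both $K$ and $\|U\|_{L^\I}$ are bounded in terms of $M$ and $q$. The iterates $P_k(\cdot,1)$ are bounded by Lemma \ref{lemma.Picard}. Hence \eqref{ineq.main} holds at $t=1$ for all $x\in\Om$. The case $k=0$ and Lemma \ref{lemma.Picard} give (a).

In (b) we may take $q=\I$, so that $a_1=3$. Since $u-P_0=(u-P_1)-B(P_0,P_0)$, the claim follows from \eqref{ineq.main} and Lemma \ref{lemma.first}.

Suppose (c) fails. Then $v(x,t)/t=t^{-3/2}(U-U_0)(x/\sqrt t)$ tends to zero as $t\to0$, locally uniformly in $\Om$. For divergence free $\phi\in C_c^\I(\Om)$ we have
\[
\frac1t\int v(t)\cdot\phi\,dx=\frac1t\int_0^t\int \big(v\cdot\Delta\phi+u\otimes u:\nb\phi\big)\,dx\,ds.
\]
As $u(s)\to u_0$ and $v(s)\to0$ in $L^2_\loc$, we obtain $\int u_0\otimes u_0:\nb\phi=0$. Thus $u_0$ is a steady Euler flow, and Lemma \ref{lemma.Euler} gives $u_0=0$, a contradiction.

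For (d), use \eqref{eq.main} with $k=2$, for which $m=4$. Write $\Lambda_\beta[F_2](z,t)=\mu(0,t)-\mu(z,t)$, where $\mu(z,t)=\int_0^t\int g_{t-s}(z+y_3)(F_2)_{3\beta}$. The function $\mu$ solves the heat equation for $z>0$, is continuous up to $z=0$, and vanishes as $z\to\I$. By self-similarity $\mu(z,t)=t\psi(z/\sqrt t)$, so $\psi''+\frac z2\psi'=\psi$. This equation has the independent solutions $1+z^2/2$ and $\Psi$. Therefore $\psi=b_\beta\Psi$ with $b_\beta=\mu(0,1)$.
\end{proof}

\medskip
\noindent\textbf{Discussion of the proof:}
The central idea is taken from Bradshaw and Phelps \cite{BP}; see also \cite{BP1}. Even when the Picard iterates diverge, the difference $u-P_k$ improves with $k$ in any region where $u$ is regular, because
\begin{equation}\label{eq.splitting}
u-P_k=-B(u-P_{k-1},u)-B(P_{k-1},u-P_{k-1}).
\end{equation}
In the near field each product gains the decay of its other factor. The remaining region, where $u$ may be singular, is handled by the energy bound \eqref{ineq.energy} alone. To use this idea at a wall we split the kernel of $e^{-tA}\PP\nb\cdot$ into a part which decays as it does in $\R^3$ and an explicit part carried by the layer $y_3\lesssim\sqrt t$. The explicit part decays more slowly, but it is integrated over an essentially two-dimensional set. It therefore leaves the iteration intact until the order $|x|^{-3}$, where it produces the dipole.

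\bigskip\noindent\textbf{Organization:} Section 2 contains the kernel decomposition, the weighted estimate which drives the iteration, and the lemmas used above. In Section 3 we prove far-field regularity and then Theorem \ref{thrm.main2}.

\section{Preliminaries}

We begin with the linear theory, in Lemmas \ref{lemma.kernel} and \ref{lemma.weighted}. We then estimate the Picard iterates, and close with two facts about scaling invariant flows.

Summing \eqref{ineq.data} over dyadic shells gives, for $1\le s<3<r\le q$,
\begin{equation}\label{ineq.shells}
\|u_0\|_{L^s(|x|<R)}\lesssim MR^{\frac3s-1},\qquad\|u_0\|_{L^r(|x|>R)}\lesssim MR^{\frac3r-1}.
\end{equation}
In particular $\|u_0\|_{L^{3,\I}}\lesssim M$. The $L^s$-$L^r$ estimates for the Stokes semigroup and real interpolation \cite{Ukai,Yamazaki} show that $P_0$ is smooth up to the wall for $t>0$ and that
\begin{equation}\label{ineq.P0}
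\|P_0(t)\|_{L^{3,\I}}\lesssim M,\qquad\|\nb^jP_0(t)\|_{L^r}\lesssim Mt^{-\frac{1+j}2+\frac3{2r}}\qquad(j=0,1,\ \ 3<r<\I).
\end{equation}

Part (i) of the next lemma is due to Solonnikov \cite{Solonnikov}, and part (ii) is contained in the Green tensor estimates of Kang, Lai, Lai and Tsai \cite{KLLT}. We need the more precise description in (iii). All three parts come from Ukai's reduction of the Stokes system to the heat equation \cite{Ukai}.

\begin{lemma}\label{lemma.kernel}
Let $d=|x-y|+\sqrt t$.
\begin{enumerate}
\item[(i)] Let $f\in L^r_\sigma$, $1<r<\I$, and let $f^{\rm odd}$ be its odd extension in $x_3$. Then
\[
e^{-tA}f=e^{t\Delta}f^{\rm odd}+\int_\Om G^*(x,y,t)f(y)\,dy,\qquad|G^*|\lesssim e^{-y_3^2/8t}d^{-3}.
\]
\item[(ii)] The operator $e^{-tA}\PP$ has a kernel $G$ with $|G|\lesssim d^{-3}$.
\item[(iii)] The operator $e^{-tA}\PP\nb\cdot$, defined on $C_c^\I(\Om)$, has a kernel $\Gamma(x,y,t)$ of the form
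\[
\Gamma F=\Gamma_0F+\sum_{\beta=1}^2W_\beta F_{3\beta},\qquad|\Gamma_0|\lesssim d^{-4},\qquad|W_\beta|\lesssim g_{2t}(y_3)\,d^{-3}.
\]
If $0<t\le1$, $|x|\ge2$ and $|y|\le|x|/2$, then
\begin{equation}\label{ineq.W}
\big|W_\beta+\big(g_t(y_3)-g_t(x_3+y_3)\big)D_\beta(x)\big|\lesssim g_{2t}(y_3)(1+|y'|)|x|^{-4}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take the Fourier transform in $x'$, with dual variable $\xi$, and let $\ka=|\xi|$. Indices $\alpha,\beta$ range over $\{1,2\}$. On functions of $x_3>0$, let $E^\pm$ be the operators with kernels $e^{-\ka^2t}(g_t(x_3-y_3)\pm g_t(x_3+y_3))$, and let
\[
Jh(x_3)=\int_0^{x_3}e^{-\ka(x_3-z)}h(z)\,dz,\qquad J^*h(x_3)=\int_{x_3}^\I e^{-\ka(z-x_3)}h(z)\,dz.
\]

\emph{Step 1: The solution formula.} Let $w=e^{-tA}\PP f$ with $f\in C_c^\I(\Om)$. The pressure of $w$ is harmonic, so its transform is a multiple of $e^{-\ka x_3}$. Consequently $\xi^\perp\cdot\hat w'$ and
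\[
h:=(\pd_3+\ka)\hat w_3=\ka\hat w_3-i\xi\cdot\hat w'
\]
solve the heat equation with zero boundary values, that is, they evolve by $E^-$. We recover $w$ from $\hat w_3=Jh$ and $i\xi\cdot\hat w'=(\ka J-1)h$. The field $\PP f-f$ is a gradient and $\PP f$ is divergence free. At $t=0$ this gives $\xi^\perp\cdot\hat w'=\xi^\perp\cdot\hat f'$ and $(\ka-\pd_3)h=\ka^2\hat f_3+\pd_3(i\xi\cdot\hat f')$. Since $J^*\pd_3=\ka J^*-1$,
\[
h|_{t=0}=\ka^2J^*\hat f_3+(\ka J^*-1)\,i\xi\cdot\hat f'.
\]
Collecting terms, the entries of $e^{-tA}\PP$ are
\begin{equation}\label{eq.G}
\begin{aligned}
G_{\alpha\beta}&=\de_{\alpha\beta}E^--\frac{\xi_\alpha\xi_\beta}\ka(JE^-+E^-J^*)+\xi_\alpha\xi_\beta JE^-J^*,&
G_{\alpha3}&=i\xi_\alpha(E^-J^*-\ka JE^-J^*),\\
G_{3\beta}&=-i\xi_\beta(JE^--\ka JE^-J^*),&
G_{33}&=\ka^2JE^-J^*.
\end{aligned}
\end{equation}

\emph{Step 2: Bounds for the building blocks.} Let $n_j(\xi)$ stand for any symbol which is smooth away from $0$ and homogeneous of degree $j\ge1$. For $\ell\ge0$, let $H_{n_j}(x',\ell,t)$ be the inverse transform of $n_je^{-\ka\ell-\ka^2t}$. Integrating by parts, the frequencies $\ka\sim2^l$ contribute at most $C2^{l(2+j)}(1+2^l(|x'|+\ell+\sqrt t))^{-3-j}$. Summing in $l$,
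\begin{equation}\label{ineq.H}
|H_{n_j}(x',\ell,t)|\lesssim(|x'|+\ell+\sqrt t)^{-2-j}.
\end{equation}
We also use the elementary inequality
\begin{equation}\label{ineq.Peetre}
d+\ell\le2\big(|x'-y'|+\ell+\sqrt t\big)\big(1+|\zeta|/\sqrt t\big)\qquad\text{whenever }|x_3-y_3|\le\ell+|\zeta|.
\end{equation}
The kernel of $n_jJE^\pm$ is at most $2\int_0^{x_3}|H_{n_j}(x'-y',x_3-z,t)|g_t(z-y_3)\,dz$. By \eqref{ineq.H}, and \eqref{ineq.Peetre} with $\zeta=z-y_3$, this is $\mathcal O(d^{-2-j})$. The same holds for the transposed operator $n_jE^-J^*$. The kernel of $n_jJE^-J^*$ is at most
\[
\int_0^{x_3}\int_0^{y_3}|H_{n_j}(x'-y',x_3-z+y_3-z_1,t)|\,g_t(z-z_1)\,dz_1\,dz\lesssim\int_0^\I(d+\ell)^{-2-j}\,d\ell\lesssim d^{-1-j},
\]
where we changed variables to $\ell=x_3-z+y_3-z_1$ and $\zeta=z-z_1$. Together with \eqref{eq.G}, these bounds prove (ii).

\emph{Step 3: Proof of (i).} By density we may take $f\in C^\I_c(\Om)$ divergence free. Then $\hat w_3=JE^-(\pd_3+\ka)\hat f_3$, while $E^-\hat f_3=J(\pd_3+\ka)E^-\hat f_3=J(E^+\pd_3+\ka E^-)\hat f_3$. Subtracting, and using $\pd_3\hat f_3=-i\xi\cdot\hat f'$ and the evolution of $h$, we find
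\[
\hat w-E^-\hat f=\Big(-\frac{i\xi}\ka,1\Big)J(E^+-E^-)\,i\xi\cdot\hat f'.
\]
The kernel on the right is at most $2\int_0^{x_3}|H_{n_1}(x'-y',x_3-z,t)|g_t(z+y_3)\,dz$. Now apply \eqref{ineq.Peetre} with $\zeta=z+y_3$.

\emph{Step 4: Proof of (iii).} We compose \eqref{eq.G} on the right with $i\xi_\alpha$ and with $\pd_3$. Call a term good if it is a first derivative of a heat kernel, or has one of the forms $n_2JE^\pm$, $n_2E^-J^*$, $n_3JE^-J^*$. Good terms are $\mathcal O(d^{-4})$ by Step 2, and composition with $i\xi_\alpha$ gives only good terms. On functions supported in $x_3>0$ we have
\[
E^-\pd_3=\pd_3E^+,\qquad J^*\pd_3=\ka J^*-1,\qquad JE^-\pd_3=E^+-\ka JE^+-Z,
\]
where $Z$ has the kernel $2e^{-\ka x_3-\ka^2t}g_t(y_3)$. The last identity is an integration by parts in $J\pd_3E^+$. It follows that $G_{\alpha3}\pd_3$ and $G_{33}\pd_3$ are good and that, up to good terms,
\[
G_{\alpha\beta}\pd_3=\frac{\xi_\alpha\xi_\beta}\ka\big(Z-(E^+-E^-)\big),\qquad G_{3\beta}\pd_3=i\xi_\beta Z.
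\]
With the vector symbols $n=(\xi\xi_\beta/\ka,\,i\xi_\beta)$ and $n'=(\xi\xi_\beta/\ka,\,0)$, this means
\[
W_\beta=2g_t(y_3)H_n(x'-y',x_3,t)-2g_t(x_3+y_3)H_{n'}(x'-y',0,t).
\]
The bound for $W_\beta$ follows from \eqref{ineq.H} and \eqref{ineq.Peetre}.

It remains to check \eqref{ineq.W}. The inverse transform of $e^{-\ka x_3}/\ka$ is $1/(2\pi|x|)$. Hence $2H_n(x',x_3,0)=-D_\beta(x)$ and, for $x'\ne0$, $2H_{n'}(x',0,0)=-D_\beta(x',0)$. Differentiation in $x'$ or $t$ raises the degree of the symbol by one or two. So \eqref{ineq.H} and the mean value theorem give
\[
2H_n(x'-y',x_3,t)=-D_\beta(x)+\mathcal O\big((1+|y'|)|x|^{-4}\big).
\]
If $x_3\le|x|/10$, we obtain in the same way
\[
2H_{n'}(x'-y',0,t)=-D_\beta(x)+\mathcal O\big((1+|y'|+x_3)|x|^{-4}\big),
\]
and the factor $x_3$ is absorbed by $g_t(x_3+y_3)\le e^{-x_3^2/4t}g_t(y_3)$. If $x_3>|x|/10$, the same inequality shows that $g_t(x_3+y_3)(|H_{n'}|+|D_\beta|)\lesssim g_t(y_3)|x|^{-4}$.
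\end{proof}

Two consequences of (iii) will be used often:
\begin{equation}\label{ineq.Gamma}
|\Gamma(x,y,t)|\lesssim t^{-\frac12}d^{-3},\qquad\|\Gamma(x,\cdot,t)\|_{L^r}\lesssim t^{-2+\frac3{2r}}\quad(1\le r\le\I).
\end{equation}
Whenever the integral converges absolutely, we write
\[
TF(x,t)=\int_0^t\int_\Om\Gamma(x,y,t-s)F(y,s)\,dy\,ds,
\]
so that $B(f,g)=T(f\otimes g)$. If $u$ satisfies the first two conditions of Definition \ref{def.weak}, then $u\otimes u\in L^1(0,t;L^2)$ by \eqref{ineq.energy} and \eqref{ineq.P0}. Testing the equation for $v$ with $e^{-(t-s)A}\phi$ gives
\begin{equation}\label{eq.mild}
v=-T(u\otimes u).
\end{equation}
This integral converges absolutely almost everywhere. Indeed, by \eqref{ineq.Gamma} and Young's inequality, $|\Gamma(\cdot,\cdot,t)|$ maps $L^2$ to $L^3$ with norm $Ct^{-3/4}$.

The next lemma is the estimate behind the iteration. It asks for a pointwise bound outside a paraboloid, but only an energy-type bound inside.

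\begin{lemma}\label{lemma.weighted}
Let $m>0$ and $R\ge1$. Suppose that, for all $s>0$,
\begin{equation}\label{ineq.F}
|F(y,s)|\le s^{-1}\rho(y,s)^{-m}\ \text{ for }|y|\ge R\sqrt s,\qquad\int_{|y|<R\sqrt s}|F(y,s)|\,dy\le s^{\frac12}.
\end{equation}
Then, for $|x|\ge2R\sqrt t$,
\begin{equation}\label{ineq.TF}
\int_0^t\int_\Om|\Gamma(x,y,t-s)||F(y,s)|\,dy\,ds\lesssim_{m,R}t^{-\frac12}\rho^{-\min\{m,3\}}.
\end{equation}
If the pointwise bound in \eqref{ineq.F} holds for all $y$, then \eqref{ineq.TF} holds for all $x$. If $3<m\le4$, then $|\Lambda_\beta[F]|\lesssim_{m,R}t$ and, for $|x|\ge2R\sqrt t$,
\begin{equation}\label{ineq.TF2}
\Big|TF(x,t)+\sum_{\beta=1}^2\Lambda_\beta[F](x_3,t)D_\beta(x)\Big|\lesssim_{m,R}t^{-\frac12}\rho^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses are scaling invariant, so we take $t=1$. Let $X=|x|\ge2R$. For $|y|\ge X/2$ we have $|F|\lesssim s^{-1+m/2}X^{-m}$. By \eqref{ineq.Gamma} with $r=1$, this region contributes at most
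\[
CX^{-m}\int_0^1(1-s)^{-\frac12}s^{-1+\frac m2}\,ds\lesssim X^{-m}.
\]
For $|y|<X/2$ we have $d\ge X/2$. The contribution of this region is therefore at most $C(X^{-4}I_1+X^{-3}I_2)$, where
\[
I_1=\int_0^1\int_{|y|<X/2}|F|\,dy\,ds,\qquad I_2=\int_0^1\int_{|y|<X/2}g_{2(1-s)}(y_3)|F|\,dy\,ds.
\]
The core $|y|<R\sqrt s$ adds at most $C\int_0^1(1-s)^{-1/2}s^{1/2}\,ds$ to either integral. Outside the core, $|F|\le s^{-1+m/2}(|y|+\sqrt s)^{-m}$. In $I_2$ we replace $|y|$ by $|y'|$ in this bound and integrate the Gaussian in $y_3$, which leaves an integral over a disc. Thus
\[
I_1\lesssim\begin{cases}X^{3-m}&m<3,\\ \log X&m=3,\\ 1&m>3,\end{cases}\qquad\qquad
I_2\lesssim\begin{cases}X^{2-m}&m<2,\\ \log X&m=2,\\ 1&m>2.\end{cases}
\]
In each case \eqref{ineq.TF} follows.

If the pointwise bound holds everywhere, fix a finite $r>\max\{3,3/m\}$. Then $\|F(s)\|_{L^r}\lesssim s^{-1+3/(2r)}$. By \eqref{ineq.Gamma}, the left side of \eqref{ineq.TF} is at most $C\int_0^1(1-s)^{-1/2-3/(2r)}s^{-1+3/(2r)}\,ds<\I$ for every $x$. This covers $|x|<2R$.

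Now let $3<m\le4$. The computation for $I_2$ gives
\begin{equation}\label{ineq.moment}
\int_0^1\int_\Om g_{2(1-s)}(y_3)(1+|y'|)|F|\,dy\,ds\lesssim1,
\end{equation}
and in particular $|\Lambda_\beta[F]|\lesssim1$. We have seen that the region $|y|\ge X/2$ and the kernel $\Gamma_0$ contribute $\mathcal O(X^{-m})$ to $TF$. In the region $|y|<X/2$, \eqref{ineq.W} and \eqref{ineq.moment} allow us to replace $W_\beta$ by $-(g_{1-s}(y_3)-g_{1-s}(x_3+y_3))D_\beta(x)$ with an error $\mathcal O(X^{-4})$. Finally, for $|y|\ge X/2$ we have $g_{1-s}(y_3)\lesssim X^{-1}g_{2(1-s)}(y_3)(1+|y'|)$. Extending the resulting integral to all of $\Om$ thus costs another $\mathcal O(X^{-4})$. This proves \eqref{ineq.TF2}.
\end{proof}

\begin{lemma}\label{lemma.Picard}
If $u_0\in L^{3,\I}_\sigma$ satisfies \eqref{ineq.data}, then $|P_k(x,t)|\lesssim_{k,M,q}t^{-1/2}\rho^{-\de}$ for all $x\in\Om$, $t>0$ and $k\ge0$.
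\end{lemma}

\begin{proof}
For $k=0$ we take $t=1$ and use Lemma \ref{lemma.kernel}(i), which applies because $u_0\in L^2_\sigma+L^r_\sigma$ for some $r>3$. The kernel there is $\mathcal O((1+|x-y|)^{-3})$, and it is bounded in $L^1_y\cap L^\I_y$ uniformly in $x$. Split the integral at $|y|=\langle x\rangle/2$. By \eqref{ineq.shells},
\[
|P_0(x,1)|\lesssim\langle x\rangle^{-3}\|u_0\|_{L^1(|y|<\langle x\rangle/2)}+\|u_0\|_{L^q(|y|>\langle x\rangle/2)}\lesssim M\langle x\rangle^{-\de}.
\]
For $k\ge1$, argue by induction and apply Lemma \ref{lemma.weighted} to $P_{k-1}\otimes P_{k-1}$ with $m=2\de$ and $R=1$.
\end{proof}

For smoother data the first nonlinear term decays faster than Lemma \ref{lemma.weighted} predicts.

\begin{lemma}\label{lemma.first}
Let $u_0\in L^{3,\I}_\sigma$ be homogeneous of degree $-1$, locally Lipschitz in $\overline\Om\setminus\{0\}$, and zero on the wall. Then $|B(P_0,P_0)(x,1)|\lesssim|x|^{-3}\log|x|$ for $|x|\ge2$. If $u_0\in C^{1,\gamma}_\loc(\overline\Om\setminus\{0\})$ for some $\gamma>0$, the logarithm can be omitted.
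\end{lemma}

\begin{proof}
The hypotheses give $|u_0(y)|\lesssim y_3|y|^{-2}$ and $|\nb u_0^{\rm odd}(y)|\lesssim|y|^{-2}$. Let $|x|\ge1$. The gradient bound implies $|e^\Delta u_0^{\rm odd}-u_0|(x)\lesssim|x|^{-2}$. Splitting at $|y|=|x|/2$, we also have
\[
\int_\Om|G^*(x,y,1)||u_0(y)|\,dy\lesssim|x|^{-2}+|x|^{-3}\int_{|y|<|x|/2}\frac{e^{-y_3^2/8}}{|y'|}\,dy\lesssim|x|^{-2}.
\]
By scaling, $|P_0-u_0|(y,s)\lesssim\sqrt s\,|y|^{-2}$ for $|y|\ge\sqrt s$. Hence a multiple of $P_0\otimes P_0-u_0\otimes u_0$ satisfies \eqref{ineq.F} with $m=3$ and $R=1$, and it contributes $\mathcal O(|x|^{-3})$.

It remains to estimate $T(u_0\otimes u_0)$. By homogeneity, it is enough to show for $|x|=1$ and $0<\tau\le1/4$ that $\int\Gamma(x,y,\tau)(u_0\otimes u_0)(y)\,dy$ is $\mathcal O(\log(1/\tau))$ in the first case and $\mathcal O(1)$ in the second. Let $\chi$ be a smooth cut-off supported in $B_{1/2}(x)$ and equal to one on $B_{1/4}(x)$. Since $\int_{\R^2}y_3^2|y|^{-4}\,dy'=\pi$,
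\[
\int_\Om|\Gamma|(1-\chi)|u_0|^2\,dy\lesssim\int_{|x-y|>1/4}\frac{dy}{|x-y|^4|y|^2}+\int_\Om g_{2\tau}(y_3)\frac{y_3^2}{|y|^4}\,dy\lesssim1.
\]
The tensor $\chi u_0\otimes u_0$ lies in $H^1_0$, so its contribution is $e^{-\tau A}\PP f$ with $f=\nb\cdot(\chi u_0\otimes u_0)$. The field $f$ is bounded and supported in $B_{1/2}(x)$, and Lemma \ref{lemma.kernel}(ii) gives the logarithmic bound.

In the second case we may assume $\gamma<1$. Then $f\in C^\gamma(\overline\Om)$ and $f$ vanishes on the wall. Extend $f'$ evenly and $f_3$ oddly. The extension is H\"older continuous with compact support, so its Leray projection in $\R^3$ is bounded. This projection restricts to $\PP f$. By Lemma \ref{lemma.kernel}(i), $\|e^{-\tau A}\PP f\|_{L^\I}\lesssim\|\PP f\|_{L^\I}\lesssim1$.
\end{proof}

We next check that self-similar solutions fall under Definition \ref{def.weak}. The bound for $K$ comes from a Calder\'on splitting, as in \cite{BSS}.

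\begin{lemma}\label{lemma.SS}
Under the hypotheses of Theorem \ref{thrm.main}, $u$ is a weak $L^{3,\I}$-solution, and $K+\|U\|_{L^\I}\lesssim_{M,q}1$.
\end{lemma}

\begin{proof}
Let $V=U-U_0$. By scaling, \eqref{ineq.energy} holds with $K^2=\|V\|_{L^2}^2+2\|\nb V\|_{L^2}^2$, and $v\in C([0,\I);L^2)$. The profile solves the stationary Stokes system with the force $\frac12(U+x\cdot\nb U)-U\cdot\nb U$. By local elliptic regularity, $U$ and its pressure are smooth up to the wall. The local energy inequality thus holds as an equality.

Let $r=\min\{q,4\}$, $z=e^{-tA}\PP(u_0\mathbf 1_{|x|>1})$ and $z_1=e^{-tA}\PP(u_0\mathbf 1_{|x|<1})$. By \eqref{ineq.shells}, the data of $z$ and $z_1$ are $\mathcal O(M)$ in $L^r$ and $L^2$, respectively. Put $w=u-z=v+z_1$. For $t>0$ we have $u(t)\in L^4$, so the energy identity for $w$ holds, and
\[
\frac12\frac d{dt}\|w\|_{L^2}^2+\|\nb w\|_{L^2}^2=\int u\otimes z:\nb w\le\big(\|w\|_{L^2}\|z\|_{L^\I}+\|z\|_{L^4}^2\big)\|\nb w\|_{L^2}.
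\]
Both $\|z\|_{L^\I}^2\lesssim t^{-3/r}$ and $\|z\|_{L^4}^4\lesssim t^{3/2-6/r}$ are integrable on $(0,1)$. Gr\"onwall's inequality bounds the energy of $w$ on $(0,1)$ in terms of $M$ and $q$. The same is true of $z_1$, hence of $v$, and this bounds $K$.

Finally, $\|u(s)\|_{L^6}\lesssim s^{-1/4}$. By \eqref{eq.mild}, \eqref{ineq.Gamma} and Young's inequality, $\|V\|_{L^{12}}\lesssim\int_0^1(1-s)^{-7/8}s^{-1/2}\,ds$. Hence $\|u(s)\|_{L^{12}}\lesssim s^{-3/8}$, and a second application gives $\|V\|_{L^\I}\lesssim\int_0^1(1-s)^{-3/4}s^{-3/4}\,ds$.
\end{proof}

The last lemma is a half-space form of a result of Shvydkoy \cite{Shvydkoy}, whose argument we follow.

\begin{lemma}\label{lemma.Euler}
Let $a\in C^1(\overline\Om\setminus\{0\})$ be divergence free, homogeneous of degree $-1$, and zero on the wall. If $a\cdot\nb a+\nb\varpi=0$ for some $\varpi$, then $a=0$.
\end{lemma}

\begin{proof}
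After adding a constant, $\varpi$ is $C^1$ up to the wall and homogeneous of degree $-2$. Let $\Pi=\frac12|a|^2+\varpi$ and $f=x\cdot a$. Then $a\cdot\nb\Pi=0$ and $a\cdot\nb f=|a|^2-x\cdot\nb\varpi=2\Pi$. Let $S$ be the upper unit hemisphere. If a $C^1$ field $Y$ is homogeneous of degree $-j$ and vanishes on the wall, the divergence theorem gives $\int_S\nb\cdot Y=(2-j)\int_Sx\cdot Y$. The choices $Y=\Pi fa$ and $Y=f^3a$ yield
\[
2\int_S\Pi^2=-\int_S\Pi f^2,\qquad6\int_S\Pi f^2=\int_Sf^4.
\]
Hence $\Pi=f=0$. It follows that $a\times\curl a=\nb\Pi=0$ and $x\times\curl a=\nb f=0$. Since $a\perp x$, the curl vanishes wherever $a\ne0$. It also vanishes almost everywhere on $\{a=0\}$. So $a$ is the gradient of a harmonic function whose gradient is zero on the wall. By reflection this function is constant.
\end{proof}

\section{Proof of Theorem \ref{thrm.main2}}

The iteration can begin once $u$ is known to be small outside a paraboloid. We obtain this from three standard results, which we state first. Here $Q_R=B_R(x_0)\times(t_0-R^2,t_0)$. When $x_0\in\pd\Om$, $Q_R^+$ is the part of $Q_R$ with $x_3>0$. The symbol $L^sL^r$ means $L^s$ in time with values in $L^r$.

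\begin{theorem}\label{thrm.tools}
Let $1<r\le r'<\I$.
\begin{enumerate}
\item[(a)] \textup{(Maximal regularity \cite{GS})} If $f\in L^{3/2}(0,1;L^r(\Om))$, the solution $(w,\varpi)$ of the no-slip Stokes system with force $f$ and zero data satisfies
\[
\|w\|_{L^{3/2}W^{2,r}}+\|\pd_tw\|_{L^{3/2}L^r}+\|\nb\varpi\|_{L^{3/2}L^r}\lesssim\|f\|_{L^{3/2}L^r}.
\]
\item[(b)] \textup{(Local pressure estimate \cite{Seregin1,SS})} If $(w,\varpi)$ has this regularity in $Q_R^+$, solves the unforced Stokes system there, and $w=0$ on the wall, then
\[
\|\nb\varpi\|_{L^{3/2}L^{r'}(Q^+_{R/2})}\lesssim R^{\frac3{r'}-\frac3r}\big\|R^{-2}|w|+R^{-1}|\nb w|+|\nb\varpi|\big\|_{L^{3/2}L^r(Q_R^+)}.
\]
\item[(c)] \textup{($\varepsilon$-regularity \cite{CKN,Lin,Seregin2,SS})} Let $Q$ be $Q_1$ or $Q_1^+$. Let $(u,p)$ be a finite energy solution of \eqref{eq.NS} in $Q$ which satisfies the local energy inequality, with $\pd_tu,\nb^2u,\nb p\in L^{3/2}L^{9/8}(Q)$. There is a universal $\varepsilon_*>0$ so that, if $\int_Q|u|^3+|p|^{3/2}\le\varepsilon_*$, then $u$ is H\"older continuous on the closure of the half-size cylinder, with a universal bound.
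\end{enumerate}
\end{theorem}

The following lemma is a variant of local smoothing \cite{ABP,JS}. We include a proof because our class of solutions differs from the one in \cite{ABP}.

\begin{lemma}\label{lemma.smoothing}
Under the hypotheses of Theorem \ref{thrm.main2}, let
\[
N(R)=\sup\big\{\sqrt t\,|v(x,t)|:|x|\ge R\sqrt t\big\}.
\]
Then $N(R)\to0$ as $R\to\I$, uniformly over all solutions with the same $M$, $q$ and $K$.
\end{lemma}

\begin{proof}
By scaling and Lemma \ref{lemma.Picard}, it suffices to prove that $u^n(x_n,1)\to0$ for any sequence of such solutions and any $|x_n|\to\I$. We omit the index $n$ on the solutions and write $\Om_R=\Om\cap B_R(x_n)$. Time norms are taken over $(0,1)$, and constants depend on $M$, $q$ and $K$.

\emph{Step 1: Global bounds for the pressure.} The field $v$ solves the Stokes system with zero data and force $-(f_1+f_2+f_3)$, where
\[
f_1=v\cdot\nb v,\qquad f_2=P_0\cdot\nb v+v\cdot\nb P_0,\qquad f_3=P_0\cdot\nb P_0.
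\]
By \eqref{ineq.P0}, $\|P_0\|_{L^{7/2}}\lesssim t^{-1/14}$ and $\|\nb P_0\|_{L^{7/2}}\lesssim t^{-4/7}$. By \eqref{ineq.energy}, $v$ is bounded in $L^6L^{18/7}$. H\"older's inequality gives
\[
\|f_j\|_{L^{3/2}L^{r_j}}\lesssim1,\qquad(r_1,r_2,r_3)=\Big(\frac98,\frac{14}{11},\frac74\Big).
\]
By \eqref{eq.mild} and Theorem \ref{thrm.tools}(a), $v$ is the sum of the three corresponding strong solutions. In particular, $(u,p)$ has the local regularity required in Theorem \ref{thrm.tools}(c). By the Sobolev inequality, the pressure $\varpi$ of $v$ can be taken to be a sum of three terms, bounded in $L^{3/2}L^{9/5}$, $L^{3/2}L^{42/19}$ and $L^{3/2}L^{21/5}$. Therefore
\begin{equation}\label{ineq.pressure}
\|\varpi\|_{L^{3/2}L^{9/5}(\Om_{2R})}\lesssim R^{\frac{20}{21}}\qquad\text{for }R\ge1.
\end{equation}

\emph{Step 2: The local energy of $v$ tends to zero.} Let $\phi$ be a standard cut-off supported in $B_{2R}(x_n)$ and equal to one on $B_R(x_n)$. As $P_0$ is smooth for $t>0$, the local energy inequality passes from $u$ to $v$. By \eqref{ineq.energy} it can be started at time zero. For almost every $t$,
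\[
\int\phi|v(t)|^2+2\int_0^t\!\!\int\phi|\nb v|^2\le\int_0^t\!\!\int|v|^2\Delta\phi+\big(|v|^2u+2\varpi v\big)\cdot\nb\phi+2P_0\cdot\big(u\cdot\nb(\phi v)\big).
\]
The field $v$ is bounded in $L^3L^3\cap L^3L^{9/4}$, and $|P_0|\lesssim t^{-1/2}$. With \eqref{ineq.pressure}, all terms on the right except the last are $\mathcal O(R^{-1/21})$. On $\Om_{2R}$ we have $|P_0|\lesssim|x_n|^{-\de}t^{(\de-1)/2}$ once $|x_n|\ge4R$. Also $\|u(t)\|_{L^2(\Om_{2R})}\lesssim R^{1/2}$ by \eqref{ineq.P0} and \eqref{ineq.energy}. The last term is thus $\mathcal O(R^{1/2}|x_n|^{-\de})$. It follows that
\[
\mathcal E_n(R):=\|v\|^2_{L^\I L^2(\Om_R)}+\|\nb v\|^2_{L^2L^2(\Om_R)}
\]
satisfies $\limsup_n\mathcal E_n(R)\lesssim R^{-1/21}$. Since $\mathcal E_n$ increases with $R$, we conclude that $\mathcal E_n(R)\to0$ for each fixed $R$.

\emph{Step 3: The local pressure tends to zero.} Let $\eta(t)$ be smooth, with $\eta=0$ for $t\le1/4$ and $\eta=1$ for $t\ge1/2$. Then $v+\eta P_0$ equals $u$ for $t\ge1/2$. It solves the Stokes system with zero data and force $-\sum_{j=1}^4f_j$, where $f_4=-\eta'P_0$ is bounded in $L^{3/2}L^{r_4}$ with $r_4=7/2$. Fix $R\ge100$ and split each $f_j$ into its parts inside and outside $\Om_R$.

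The inner parts tend to zero in $L^{3/2}L^{r_j}$. For $j=1,2$ this follows from Step 2 and the H\"older estimates of Step 1. For $j=3,4$ it follows by dominated convergence, because $\|P_0(t)\|_{L^{7/2}(\Om_R)}\to0$ for each $t$. By Theorem \ref{thrm.tools}(a), the associated pressure gradients tend to zero in the same spaces.

Let $(w_j,\varpi_j)$ be the solution generated by the outer part of $f_j$, extended by zero to negative times. It is bounded in the norms of Theorem \ref{thrm.tools}(a), and it solves the unforced Stokes system in $\Om_R\times(-\I,1)$. We claim that
\[
\|\nb\varpi_j\|_{L^{3/2}L^4(\Om_1)}\lesssim R^{\frac34-\frac3{r_j}}\le R^{-\frac3{28}}.
\]
If the distance from $x_n$ to the wall is at least $R/8$, this is the mean value property of the harmonic function $\nb\varpi_j$. Otherwise it is Theorem \ref{thrm.tools}(b) in the half-cylinder of radius $R/2$ centered at $(x_n',0)$, with $t_0=1$. Letting $n\to\I$ and then $R\to\I$, we find that $\nb p\to0$ in $L^{3/2}(1/2,1;L^{9/8}(\Om_1))$.

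\emph{Step 4: Conclusion.} Subtract from $p$ its spatial mean over $\Om_1$. By Steps 2 and 3, Lemma \ref{lemma.Picard} and the Poincar\'e-Sobolev inequality,
\[
\int_{1/2}^1\int_{\Om_1}|u|^3+|p|^{\frac32}\,dx\,dt\to0.
\]
Apply Theorem \ref{thrm.tools}(c), after rescaling, in a cylinder of radius $1/8$ about $(x_n,1)$ if the distance from $x_n$ to the wall is at least $1/8$. Otherwise apply it in the half-cylinder of radius $1/2$ about $((x_n',0),1)$. In both cases $u$ is uniformly H\"older continuous near $(x_n,1)$ for large $n$. Since its $L^3$ norm there tends to zero, so does $u(x_n,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm.main2}]
Constants may depend on $M$, $q$, $K$ and $k$. We first turn the qualitative decay of $N(R)$ into a rate. Take $R\ge1$ with $N(R)<\I$, and let $|x|\ge2R\sqrt t$. By \eqref{eq.mild},
\[
|v(x,t)|\le2\int_0^t\!\!\int_\Om|\Gamma||P_0|^2+2\int_0^t\!\!\int_{|y|<|x|/2}|\Gamma||v|^2+2\int_0^t\!\!\int_{|y|\ge|x|/2}|\Gamma||v|^2=:J_1+J_2+J_3,
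\]
where $\Gamma$ is evaluated at $(x,y,t-s)$. Lemmas \ref{lemma.weighted} and \ref{lemma.Picard} give $J_1\lesssim t^{-1/2}R^{-2\de}$. For the far-field term $J_2$ we use only the energy bound. By \eqref{ineq.Gamma} and \eqref{ineq.energy},
\[
J_2\lesssim|x|^{-3}\int_0^t(t-s)^{-\frac12}s^{\frac12}\,ds\lesssim t^{-\frac12}R^{-3}.
\]
In $J_3$ we have $|y|\ge R\sqrt s$, and on this set
\[
\big\||v(s)|^2\big\|_{L^4}\le\|v(s)\|_{L^2}^{\frac12}\big(N(R)s^{-\frac12}\big)^{\frac32}\lesssim N(R)^{\frac32}s^{-\frac58}.
\]
By \eqref{ineq.Gamma} with $r=4/3$,
\[
J_3\lesssim N(R)^{\frac32}\int_0^t(t-s)^{-\frac78}s^{-\frac58}\,ds\lesssim t^{-\frac12}N(R)^{\frac32}.
\]
Altogether, there is $C_1=C_1(M,q,K)$ with
\[
N(2R)\le C_1N(R)^{\frac32}+C_1R^{-2\de}.
\]
By Lemma \ref{lemma.smoothing} we can choose $R_0=R_0(M,q,K)\ge1$ so that $C_1N(R_0)^{1/2}\le1/8$. The function $N$ is non-increasing and $2^{2\de}\le4$. Hence the numbers $\nu_j=(2^jR_0)^{2\de}N(2^jR_0)$ satisfy $\nu_{j+1}\le\nu_j/2+4C_1$, and they are bounded. Thus $N(R)\lesssim R^{-2\de}$ for $R\ge R_0$, which is \eqref{ineq.main} for $k=0$. Together with Lemma \ref{lemma.Picard}, this gives
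\begin{equation}\label{ineq.u}
|u(x,t)|\lesssim t^{-\frac12}\rho^{-\de}\qquad\text{for }|x|\ge R_0\sqrt t.
\end{equation}

Now let $k\ge1$ and assume \eqref{ineq.main} for $k-1$. As in \eqref{eq.splitting},
\[
u-P_k=-TF_k,\qquad F_k=(u-P_{k-1})\otimes u+P_{k-1}\otimes(u-P_{k-1}).
\]
Outside the paraboloid, the inductive hypothesis, \eqref{ineq.u} and Lemma \ref{lemma.Picard} give
\[
|F_k(y,s)|\lesssim s^{-1}\rho(y,s)^{-a_{k-1}-\de}\qquad\text{for }|y|\ge R_0\sqrt s.
\]
Inside it, \eqref{ineq.energy} and Lemma \ref{lemma.Picard} give
\[
\int_{|y|<R_0\sqrt s}|F_k|\,dy\lesssim\int_{|y|<R_0\sqrt s}\big(|v|^2+|P_0|^2+|P_{k-1}|^2\big)\,dy\lesssim s^{\frac12}.
\]
So a multiple of $F_k$ satisfies \eqref{ineq.F} with $R=R_0$ and $m=a_{k-1}+\de$. Since $\min\{m,3\}=a_k$, \eqref{ineq.TF} proves \eqref{ineq.main} for $|x|\ge2R_0\sqrt t$. In the remaining shell $R_0\sqrt t\le|x|<2R_0\sqrt t$, the weight $\rho$ is bounded and both $u$ and $P_k$ are $\mathcal O(t^{-1/2})$. This completes the induction.

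Finally, suppose $(k+2)\de>3$. Then $m=\min\{(k+2)\de,3+\de\}$ lies in $(3,4]$. The last part of Lemma \ref{lemma.weighted} gives $|\Lambda_\beta[F_k]|\lesssim t$, and it gives \eqref{eq.main} for $|x|\ge2R_0\sqrt t$. In the remaining shell every term of \eqref{eq.main} is $\mathcal O(t^{-1/2})$, so the expansion holds there as well.
\end{proof}

\end{document}
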